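\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\title{On zero-sum subsequences of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with Davenport constant $\mathsf D(G)$, and let $\mathsf s_{\le k}(G)$ be the least length that forces a sequence over $G$ to have a nontrivial zero-sum subsequence with at most $k$ terms. Zhao conjectured that $\mathsf s_{\le k}(G) \le 2\mathsf D(G)-k$ for all $k \in [\exp(G), \mathsf D(G)]$ with $k > \mathsf D(G)/2$, for a class of groups containing all noncyclic $p$-groups. We disprove this conjecture, even with $1/2$ replaced by any constant below $2/3$. From $k \ge 2\mathsf D(G)/3$ on, we prove the inequality for $p$-groups of rank at most $p$, up to a summand $\exp(G)/p-1$ which vanishes for elementary $p$-groups. The constant $2/3$ in this result is best possible.
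\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G$ be a finite abelian group and let $k \ge \exp(G)$ be an integer. We write $\mathsf s_{\le k}(G)$ for the least $\ell \in \N$ such that each sequence of $\ell$ elements of $G$ has a zero-sum subsequence whose length lies in $[1,k]$. These invariants interpolate between two of the oldest constants of Zero-Sum Theory (see \cite{Ga-Ge06} for a survey). For $k = \exp(G)$ we get $\eta(G)$, and for large $k$ we get the Davenport constant $\mathsf D(G)$. They were studied by Delorme, Ordaz, and Quiroz \cite{De-Or-Qu01} as a tool for bounding Davenport constants, and for elementary $2$-groups they describe the best possible minimum distances of binary linear codes (\cite{Co-Ze99}).

Suppose we ask for a zero-sum subsequence of length at most $\mathsf D(G)-j$ instead of $\mathsf D(G)$. The question is whether $j$ additional terms are enough, in other words whether
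\begin{equation} \label{main-inequ}
\mathsf s_{\le k}(G) \le 2\mathsf D(G) - k \,.
\end{equation}
For groups of rank two, Wang and Zhao \cite{Wa-Zh17} showed that equality holds for all $k \in [\exp(G), \mathsf D(G)]$ (for the inverse problem see \cite{Eb-Gr22}). Luo \cite{Lu17} proved equality for $k = \exp(G)$ and all $p$-groups with $\mathsf D(G) \le 2\exp(G)-1$. Zhang \cite{Zh23} obtained precise values for some groups of rank three, including the case $k=2p-2$ for $C_p^3$ with $p$ odd. Zhao \cite{Zh25} verified \eqref{main-inequ} for $k = \mathsf D(G)-2$ and all noncyclic groups other than $C_2^3$ and $C_2^4$, and obtained partial results for $p$-groups. On this basis, \cite[Conjecture 6.1]{Zh25} predicts that \eqref{main-inequ} holds whenever
\begin{equation} \label{conj}
\mathsf r(G) \ge 2, \quad \mathsf D(G) = \mathsf D^*(G), \quad k \in [\exp(G), \mathsf D(G)], \quad \text{and} \quad k \ge \frac{\mathsf D(G)+1}{2} \,.
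\end{equation}
Single instances of \eqref{main-inequ} can be hard. The case $G = C_p^3$ and $k = 2p-1$ contains the Kemnitz Conjecture, proved by Reiher \cite{Re07}.

In Section \ref{3} we disprove Zhao's conjecture. For every prime $p$ there are $p$-groups of rank four for which \eqref{main-inequ} fails with $k/\mathsf D(G)$ arbitrarily close to $2/3$ (Theorem \ref{3.2}). The construction is simple, and the main work goes into the opposite direction. In Section \ref{4} we show that a long sequence over a $p$-group without zero-sum subsequences of length in $[1,k]$ satisfies a strong divisibility relation over the group algebra (Theorem \ref{4.2}). In Section \ref{5} we deduce that every nontrivial $p$-group $G$ satisfies
\[
\mathsf s_{\le k}(G) \le 2\mathsf D(G) - k + \frac{\exp(G)}{p} - 1 \qquad \text{for} \quad \frac{2(\mathsf D(G)-1)}{3} \le k \le \mathsf D(G) \,,
\]
provided that no power of $p$ lies in $[k+1, \mathsf D(G)]$ (Theorem \ref{5.2}). If $\mathsf r(G) \le p$, this proviso just says that $k \ge \exp(G)$. For elementary $p$-groups the bound is precisely \eqref{main-inequ}. In particular, $\mathsf s_{\le 2p-1}(C_p^3) = 4p-3$ for all odd primes $p$, which strengthens Reiher's theorem (Corollary \ref{5.3}). Corollary \ref{5.4} shows that $2/3$ is the exact threshold for the above bound. We do not know whether the summand $\exp(G)/p-1$ can be removed, and we prove no upper bound for groups that are not $p$-groups.

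\section{Background on sequences and group algebras} \label{2}

For $a, b \in \Z$ we set $[a,b] = \{x \in \Z \colon a \le x \le b\}$. Let $G \cong C_{n_1} \oplus \ldots \oplus C_{n_r}$, with $1 < n_1 \mid \ldots \mid n_r$, be an additive group. Its rank is $\mathsf r(G) = r$, and we set $\mathsf D^*(G) = 1 + \sum_{i=1}^r (n_i-1)$. A {\it sequence} over $G$ is an element $S = g_1 \cdot \ldots \cdot g_{\ell}$ of the free abelian monoid $\mathcal F(G)$. It has length $|S| = \ell$ and sum $\sigma(S) = g_1 + \ldots + g_{\ell}$. After numbering its terms, we set
\[
S(I) = \prod_{i \in I} g_i \quad \text{for } I \subseteq [1,\ell], \qquad \text{and} \qquad \mathcal Z(S) = \{ I \subseteq [1,\ell] \colon \sigma(S(I)) = 0 \} \,.
\]
Note that $\emptyset \in \mathcal Z(S)$. We call $S$
\begin{itemize}
\item {\it zero-sum free} if $\mathcal Z(S) = \{\emptyset\}$, and
\item {\it $k$-free}, for some $k \in \N$, if $|I| \ge k+1$ for every nonempty $I \in \mathcal Z(S)$.
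\end{itemize}
The longest zero-sum free sequences have length $\mathsf d(G) = \mathsf D(G)-1$, and the longest $k$-free sequences have length $\mathsf s_{\le k}(G)-1$. A zero-sum sequence with more than $\mathsf D(G)$ terms is a product of two nontrivial zero-sum sequences, and $\mathsf s_{\le \mathsf D(G)}(G) = \mathsf D(G)$.

For the rest of this section, let $p$ be a prime, let $G$ be a nontrivial $p$-group of exponent $q$, and let $R = \F_p[G]$ be the group algebra, with basis $\{X^g \colon g \in G\}$. To a sequence $S = g_1 \cdot \ldots \cdot g_{\ell}$ we attach the polynomial
\[
\Pi_S = \prod_{i=1}^{\ell} (1 - tX^{g_i}) = \sum_{I \subseteq [1,\ell]} (-t)^{|I|} X^{\sigma(S(I))} \ \in R[t] \,.
\]

\begin{proposition}[Olson's Theorem] \label{2.1}
We have $\mathsf D(G) = \mathsf D^*(G)$. If $\ell \ge \mathsf D(G)$ and $g_1, \ldots, g_{\ell} \in G$, then $\prod_{i=1}^{\ell} (1-X^{g_i}) = 0$ in $R$.
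\end{proposition}

\begin{proof}
See \cite{Ol69}.
\end{proof}

The following two lemmas are standard. We include their short proofs.

\begin{lemma} \label{2.2}
Let $S \in \mathcal F(G)$ with $|S| = \ell \ge \mathsf D(G)$. Let $(c_Y)_{Y \subseteq [1,\ell]}$ be a family in $R$ with $c_Y = 0$ whenever $|Y| > \ell - \mathsf D(G)$, and set $\psi(B) = \sum_{Y \subseteq B} c_Y$ for $B \subseteq [1,\ell]$. Then
\[
\sum_{I \in \mathcal Z(S)} (-1)^{|I|} \, \psi([1,\ell] \setminus I) = 0 \,.
\]
\end{lemma}

\begin{proof}
On the left-hand side, $c_Y$ is multiplied by the sum of $(-1)^{|I|}$ over all $I \in \mathcal Z(S)$ that are disjoint from $Y$. This sum is the coefficient of $X^0$ in $\prod_{i \notin Y} (1-X^{g_i})$. If $|Y| \le \ell - \mathsf D(G)$, it vanishes by Proposition \ref{2.1}.
\end{proof}

We set $R' = R[\varepsilon]/(\varepsilon^{q/p+1})$. In $R'$ we have $(1+\varepsilon)^q = 1 + \varepsilon^q = 1$. Thus each $\chi \in \Hom(G, \Z/q\Z)$ gives rise to a homomorphism of $\F_p$-algebras
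\[
\varphi_{\chi} \colon R \to R', \qquad X^g \mapsto (1+\varepsilon)^{\chi(g)} X^g \,.
\]

\begin{lemma} \label{2.3}
Let $\mathfrak a \subsetneq R$ be an ideal with $\varphi_{\chi}(\mathfrak a) \subseteq \mathfrak a R'$ for all $\chi \in \Hom(G, \Z/q\Z)$. Then $\mathfrak a = \{0\}$.
\end{lemma}

\begin{proof}
Assume that $\mathfrak a \ne \{0\}$, and choose a nonzero $f = \sum_{g \in G} a_g X^g \in \mathfrak a$ with as few nonzero coefficients as possible. Since $f$ is not a unit, there are distinct $g', g'' \in G$ with $a_{g'} a_{g''} \ne 0$. We choose $\chi$ with $\chi(g') \ne \chi(g'')$ and identify $\Z/q\Z$ with $[0,q-1]$. Then there is an $i \ge 0$ with $p^i \le q/p$ such that $\delta(g') \ne \delta(g'')$, where $\delta(g) \in \F_p$ is the digit of $p^i$ in the base $p$ expansion of $\chi(g)$.

By Lucas' Theorem, $\delta(g)$ is the coefficient of $\varepsilon^{p^i}$ in $(1+\varepsilon)^{\chi(g)}$. Hence $f_1 = \sum_{g \in G} \delta(g) a_g X^g$ is the coefficient of $\varepsilon^{p^i}$ in $\varphi_{\chi}(f)$, and so $f_1 \in \mathfrak a$. Now $f_1 - \delta(g')f$ is a nonzero element of $\mathfrak a$ with fewer nonzero coefficients than $f$, a contradiction.
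\end{proof}

\section{On groups of the form $H \oplus C_n^3$} \label{3}

In this section we disprove Zhao's conjecture (Theorem \ref{3.2}). We use the doubling construction that goes back to Harborth \cite{Ha73}.

\begin{proposition} \label{3.1}
Let $G = H \oplus C_n^3$, where $n \ge 2$ and $H$ is a finite abelian group with $\exp(H) \mid n$. Then
\[
\mathsf s_{\le 2n-1}(G) \ge 4n + 4\mathsf d(H) - 3 \,.
\]
\end{proposition}

\begin{proof}
Let $(e_1,e_2,e_3)$ be a basis of $C_n^3$, and let $h_1 \cdot \ldots \cdot h_{\mathsf d(H)} \in \mathcal F(H)$ be zero-sum free. We set $V = \{e_1, \, e_1+e_2, \, e_1+e_3, \, e_1+e_2+e_3\}$ and
\[
S = \prod_{v \in V} \Big( v^{n-1} \prod_{i=1}^{\mathsf d(H)} (v+h_i) \Big) \,.
\]
Since $|S| = 4(n-1+\mathsf d(H))$, it is enough to show that $S$ is $(2n-1)$-free.

Assume that $T$ is a zero-sum subsequence of $S$ with $|T| \in [1,2n-1]$. The $e_1$-coordinate shows that $|T| = n$. The $e_2$-coordinates of the $n$ terms of $T$ lie in $\{0,1\}$ and their sum is divisible by $n$, so they are all equal. The same is true for the $e_3$-coordinates. Hence $T$ divides $v^{n-1} \prod_i (v+h_i)$ for a single $v \in V$. Since $|T| = n$, at least one term $v+h_i$ occurs in $T$. Thus the $H$-component of $\sigma(T)$ is nonzero, a contradiction.
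\end{proof}

\begin{theorem} \label{3.2}
Let $p$ be a prime.
\begin{enumerate}
\item Let $q$ be a power of $p$, let $H$ be a nontrivial abelian $p$-group with $\mathsf D(H) \le q$, let $G = H \oplus C_q^3$, and let $k = 2q-1$. Then $G$ and $k$ satisfy \eqref{conj}, but
\[
\mathsf s_{\le k}(G) \ge 2\mathsf D(G) - k + 2\mathsf d(H) > 2\mathsf D(G) - k \,.
\]

\item For every real $c < 2/3$ there are infinitely many $p$-groups $G$ of rank four such that \eqref{main-inequ} fails for some $k \ge c\,\mathsf D(G)$ satisfying \eqref{conj}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Since $\exp(H) \le \mathsf D(H) \le q$, we have $\exp(G) = q$. Proposition \ref{2.1} gives $\mathsf D(G) = \mathsf D^*(G) = 3q-2+\mathsf d(H) \le 4q-3$, and \eqref{conj} follows. Furthermore, $2\mathsf D(G)-k = 4q + 2\mathsf d(H) - 3$, so the inequality follows from Proposition \ref{3.1}.

2. We apply Part 1 with $H = C_p$. Then $k/\mathsf D(G) = (2q-1)/(3q+p-3)$, and this tends to $2/3$ as $q$ tends to infinity.
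\end{proof}

\section{On $k$-free sequences over $p$-groups} \label{4}

Throughout this section, $G$ is a nontrivial finite abelian $p$-group of exponent $q$. We set $R = \F_p[G]$ and $D = \mathsf D(G)$, and we fix some $k \in [1,D-1]$. Our goal is to show that $(1-t)^{k+1}$ divides $\Pi_S$ for every sufficiently long $k$-free sequence $S$ (Theorem \ref{4.2}).

We set $z = t-1$ and regard $R[t]$ as a subring of the power series ring $R[[z]]$, in which $t$ is a unit. The coefficient of $y^{\nu}$ in a Laurent series $f$ in a variable $y$ is denoted by $[y^{\nu}]f$. For $f \in R[t, t^{-1}, (1-t)^{-1}]$, let $\Res_0 f = [t^{-1}]f$ and $\Res_1 f = [z^{-1}]f$ be the residues of the expansions of $f$ at $t=0$ and at $t=1$. Then
\begin{equation} \label{residue}
\Res_0 f + \Res_1 f = [u^1] \, f(1/u) \,,
\end{equation}
where $f(1/u)$ is expanded at $u=0$. Indeed, this is the Residue Theorem for $\F_p(t)$, applied to the coefficient of each $X^g$.

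The first lemma rests on the fact that the complements of all zero-sum subsequences have one and the same sum. Passing to complements is also the decisive step in Reiher's proof \cite{Re07} and in its adaptations in \cite{Sc-Zh10, Gi-Zo25}. Here \eqref{residue} takes the place of their double counting, and it allows the zero-sum subsequences to have arbitrary lengths above $k$.

\begin{lemma} \label{4.1}
Let $T \in \mathcal F(G)$ be $k$-free with $|T| \ge 2D-k-1$. Then $[z^k] \, t^{k-D} \, \Pi_T = 0$.
\end{lemma}

\begin{proof}
Let $T = g_1 \cdot \ldots \cdot g_{\ell}$, and set $h = D-k-1$ and $b = \ell-k-1$. By assumption,
\begin{equation} \label{degrees}
0 \le h \le \ell - D \qquad \text{and} \qquad b-h = \ell-D \,.
\end{equation}
For $B \subseteq [1,\ell]$ we consider the rational function
\[
f_B = t^{-h-1} (1-t)^{b-|B|} \, \Pi_{T(B)} = t^{-h-1} (1-t)^b \prod_{i \in B} \Big( 1 + (1-X^{g_i}) \frac{t}{1-t} \Big) \,.
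\]
Substituting $t = 1/u$ in the first expression, we obtain
\[
\begin{aligned}
f_B(1/u) & = (-1)^b X^{\sigma(T(B))} \, u^{h+1-b} (1-u)^{b-|B|} \prod_{i \in B} (1-uX^{-g_i}) \\
& = (-1)^b X^{\sigma(T(B))} \, u^{h+1-b} (1-u)^b \prod_{i \in B} \Big( 1 + (1-X^{-g_i}) \frac{u}{1-u} \Big) \,.
\end{aligned}
\]
We expand the products over $B$. Then \eqref{residue} becomes
\begin{equation} \label{two-parts}
\Res_1 f_B = (-1)^b X^{\sigma(T(B))} \sum_{Y \subseteq B} c_Y' \ - \ \sum_{Y \subseteq B} c_Y \,,
\end{equation}
where
\[
\begin{aligned}
c_Y & = \Big( [t^h] \, t^{|Y|} (1-t)^{b-|Y|} \Big) \prod_{i \in Y} (1-X^{g_i}) \quad \text{and} \\
c_Y' & = \Big( [u^{b-h}] \, u^{|Y|} (1-u)^{b-|Y|} \Big) \prod_{i \in Y} (1-X^{-g_i}) \,.
\end{aligned}
\]
These elements do not depend on $B$, and by \eqref{degrees} both are zero if $|Y| > \ell-D$.

If $I \in \mathcal Z(T)$ and $B = [1,\ell] \setminus I$, then $\sigma(T(B)) = \sigma(T)$. Thus the factor $X^{\sigma(T(B))}$ in \eqref{two-parts} is the same for all these sets $B$. Applying Lemma \ref{2.2} to the families $(c_Y)$ and $(c_Y')$, we get
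\begin{equation} \label{sum}
\sum_{I \in \mathcal Z(T)} (-1)^{|I|} \Res_1 f_{[1,\ell] \setminus I} = 0 \,.
\end{equation}
If $I \in \mathcal Z(T)$ is nonempty, then $|I| \ge k+1$. In this case the complement of $I$ has at most $b$ elements, and $f_{[1,\ell] \setminus I}$ has no pole at $t=1$. Hence only $I = \emptyset$ contributes to \eqref{sum}, and so $\Res_1 f_{[1,\ell]} = 0$. Since $f_{[1,\ell]} = (-z)^{-k-1} \, t^{k-D} \, \Pi_T$, this is the assertion.
\end{proof}

Lemma \ref{4.1} concerns a single coefficient. We now use it for many subsequences at once and obtain the vanishing of all lower coefficients.

\begin{theorem} \label{4.2}
Let $S \in \mathcal F(G)$ be $k$-free with $|S| = 2D-k-1+q/p$. Then, for every subsequence $T$ of $S$ with $|T| \ge 2D-k-1$, the polynomial $\Pi_T$ is divisible by $(1-t)^{k+1}$ in $R[t]$.
\end{theorem}

\begin{proof}
Let $S = g_1 \cdot \ldots \cdot g_{\ell}$, and for $A \subseteq [1,\ell]$ let $P_A = \Pi_{S([1,\ell] \setminus A)}$. We have to show that $[z^{\nu}]P_A = 0$ whenever $\nu \in [0,k]$ and $|A| \le q/p$.

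Let $\mathfrak a \subseteq R$ be the ideal generated by the elements $[z^{\nu}] \, \Pi_S$ with $\nu \in [0,k]$. The augmentation $R \to \F_p$, $X^g \mapsto 1$, sends $\Pi_S$ to $(-z)^{\ell}$, and $\ell \ge 2D-k > k$. Hence $\mathfrak a$ lies in its kernel, and $\mathfrak a \ne R$. We prove two assertions.

\begin{enumerate}
\item[{\bf A1.}\,] If $|A| \le q/p$, then $[z^{\nu}]P_A \in \mathfrak a$ for all $\nu \in [0,k]$.

\item[{\bf A2.}\,] $\varphi_{\chi}(\mathfrak a) \subseteq \mathfrak a R'$ for all $\chi \in \Hom(G,\Z/q\Z)$.
\end{enumerate}

\smallskip
{\it Proof of \,{\bf A1}}. We compute in $(R/\mathfrak a)[[z]]$ and show, by induction on $|A|$, that $z^{k+1}$ divides $P_A$. For $A = \emptyset$ this is the definition of $\mathfrak a$. Suppose that $1 \le |A| \le q/p$, choose some $i \in A$, and write
\[
t^{k-D} P_A = \sum_{\nu \ge 0} a_{\nu} z^{\nu} \qquad \text{with} \quad a_{\nu} \in R/\mathfrak a \,.
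\]
The sequence $S([1,\ell] \setminus A)$ is $k$-free and has at least $2D-k-1$ terms, so $a_k = 0$ by Lemma \ref{4.1}. By the induction hypothesis, $z^{k+1}$ divides
\[
t^{k-D} P_{A \setminus \{i\}} = \big( (1-X^{g_i}) - X^{g_i} z \big) \sum_{\nu \ge 0} a_{\nu} z^{\nu} \,.
\]
Therefore $X^{g_i} a_{\nu-1} = (1-X^{g_i}) a_{\nu}$ for all $\nu \in [1,k]$. Since $X^{g_i}$ is a unit and $a_k = 0$, we obtain successively $a_{k-1} = \ldots = a_0 = 0$. Thus $z^{k+1}$ divides $t^{k-D}P_A$, and hence it divides $P_A$.

\smallskip
{\it Proof of \,{\bf A2}}. We apply $\varphi_{\chi}$ to polynomials coefficientwise, and we set $\theta_i = (1+\varepsilon)^{\chi(g_i)} - 1 \in \varepsilon R'$ for $i \in [1,\ell]$. A product of more than $q/p$ of these elements is zero in $R'$. Hence
\[
\varphi_{\chi}(\Pi_S) = \prod_{i=1}^{\ell} \big( (1-tX^{g_i}) - tX^{g_i}\theta_i \big) = \sum_{|A| \le q/p} P_A \prod_{i \in A} \big( -(1+z) X^{g_i} \theta_i \big) \,.
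\]
By {\bf A1}, the coefficients of $z^0, \ldots, z^k$ on the right-hand side lie in $\mathfrak a R'$. The corresponding coefficients on the left-hand side are the images of the generators of $\mathfrak a$, and {\bf A2} follows.

\smallskip
By {\bf A2} and Lemma \ref{2.3}, we have $\mathfrak a = \{0\}$. Now {\bf A1} is the claim of the theorem.
\end{proof}

\section{On $\mathsf s_{\le k}(G)$ for $p$-groups} \label{5}

In this section we prove the upper bound (Theorem \ref{5.2}) and show that its range is optimal (Corollary \ref{5.4}). We need a lemma on polynomials, whose proof is the derivative argument known from the Mason--Stothers Theorem.

\begin{lemma} \label{5.1}
Let $p$ be a prime, $k \in \N$, and $F \in \F_p[t]$. Suppose that $t^{k+1}$ divides $F-1$, that $(1-t)^{k+1}$ divides $F$, and that $2\deg F < 3(k+1)$. Then $[k+1, \deg F]$ contains a power of $p$.
\end{lemma}

\begin{proof}
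Since $F(0) = 1$ and $F(1) = 0$, the polynomial $F$ is not constant. Thus $F = F_1^{p^e}$ for some $e \ge 0$ and some $F_1 \in \F_p[t]$ whose derivative $F_1'$ is nonzero. In particular, $p^e \le \deg F$. We set $m = \lceil (k+1)/p^e \rceil$. Then $(1-t)^m$ divides $F_1$, and $t^m$ divides $F_1-1$ because $(F_1-1)^{p^e} = F-1$. It follows that $t^{m-1}(1-t)^{m-1}$ divides $F_1'$, and so $\deg F_1 \ge 2m-1$. If $m \ge 2$, then
\[
2\deg F \ge (4m-2)p^e \ge 3mp^e \ge 3(k+1) \,,
\]
a contradiction. Hence $m=1$, which means that $p^e \ge k+1$.
\end{proof}

\begin{theorem} \label{5.2}
Let $G$ be a nontrivial finite abelian $p$-group, and let $k$ be an integer with $2(\mathsf D(G)-1)/3 \le k \le \mathsf D(G)$ such that $[k+1,\mathsf D(G)]$ contains no power of $p$. Then
\begin{equation} \label{upper}
\mathsf s_{\le k}(G) \le 2\mathsf D(G) - k + \frac{\exp(G)}{p} - 1 \,.
\end{equation}
In particular, if $\mathsf r(G) \le p$, then \eqref{upper} holds for all $k \in [\exp(G), \mathsf D(G)]$ with $k \ge 2(\mathsf D(G)-1)/3$.
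\end{theorem}

\begin{proof}
We set $D = \mathsf D(G)$ and $q = \exp(G)$. Since $q \le D$ is a power of $p$, the hypothesis implies that $k \ge q$. For $k = D$ we have $\mathsf s_{\le k}(G) = D$, so we may suppose that $k \le D-1$.

Assume to the contrary that there is a $k$-free sequence $S \in \mathcal F(G)$ with $|S| = 2D-k-1+q/p$. Let $T$ be a subsequence of $S$ with $|T| = 2D-k-1$, and let
\[
F = \sum_{I \in \mathcal Z(T)} (-t)^{|I|} \ \in \F_p[t]
\]
be the coefficient of $X^0$ in $\Pi_T$. By Theorem \ref{4.2}, $(1-t)^{k+1}$ divides $F$. Since $T$ is $k$-free, $t^{k+1}$ divides $F-1$.

Next we bound the degree of $F$. A zero-sum subsequence of $T$ with more than $D$ terms would be a product of two nontrivial zero-sum sequences, and hence it would have at least $2k+2$ terms. This is impossible, because $2D \le 3k+2$ gives $|T| \le 2k+1$. Thus $\deg F \le D$, and $2\deg F \le 3k+2$. By Lemma \ref{5.1}, the interval $[k+1,D]$ contains a power of $p$, a contradiction.

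If $\mathsf r(G) \le p$, then $D \le p(q-1)+1 < pq$ by Proposition \ref{2.1}. So there is no power of $p$ in $[q+1,D]$, and the last statement follows.
\end{proof}

The hypothesis on powers of $p$ cannot be replaced by $k \ge \exp(G)$ in general. For $G = C_2^4$ and $k=3$, the right-hand side of \eqref{upper} equals $7$, while $\mathsf s_{\le 3}(G) \ge 9$ by Proposition \ref{3.1}.

\begin{corollary} \label{5.3}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $G = C_p^r$ with $r \in [2,p]$, then $\mathsf s_{\le k}(G) \le 2\mathsf D(G)-k$ for all $k \in [p,\mathsf D(G)]$ with $k \ge 2r(p-1)/3$.

\item $\mathsf s_{\le 2p-1}(C_p^3) = 4p-3$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. This is Theorem \ref{5.2} with $\exp(G) = p$ and $\mathsf D(G) = r(p-1)+1$.

2. The upper bound is Part 1 with $r=3$ and $k = 2p-1$. The lower bound is Proposition \ref{3.1} with $H$ trivial.
\end{proof}

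Let $g_1, \ldots, g_{4p-3} \in C_p^2$. Every zero-sum subsequence of $(g_1,1) \cdot \ldots \cdot (g_{4p-3},1) \in \mathcal F(C_p^2 \oplus \Z/p\Z)$ has length divisible by $p$, so Corollary \ref{5.3}.2 provides one of length exactly $p$. Thus Reiher's theorem for odd primes is the case of Corollary \ref{5.3}.2 in which all terms lie in an affine plane that misses the origin.

\begin{corollary} \label{5.4}
For a real number $c$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] Inequality \eqref{upper} holds for all primes $p$, all nontrivial finite abelian $p$-groups $G$ with $\mathsf r(G) \le p$, and all $k \in [\exp(G),\mathsf D(G)]$ with $k \ge c\,\mathsf D(G)$.

\item[(b)] $c \ge 2/3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) $\Longrightarrow$ (b) Let $p \ge 5$, $G = C_p \oplus C_{p^2}^3$, and $k = 2p^2-1$. By Theorem \ref{3.2}.1, $\mathsf s_{\le k}(G)$ exceeds $2\mathsf D(G)-k$ by at least $2(p-1)$, whereas $\exp(G)/p-1 = p-1$. So \eqref{upper} fails, and (a) forces
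\[
c > \frac{k}{\mathsf D(G)} = \frac{2p^2-1}{3p^2+p-3} \,.
\]
Letting $p$ tend to infinity, we obtain $c \ge 2/3$.

(b) $\Longrightarrow$ (a) This follows from Theorem \ref{5.2}.
\end{proof}

We end with a comment on the summand $\exp(G)/p-1$. Let $p$ be odd, and let $H$ be a $p$-group of exponent $q$ with $\mathsf D(H) \le 2q-1$. Then $G = H \oplus C_q$ and $k = 2q-1$ satisfy the hypotheses of Theorem \ref{5.2}, and $2\mathsf D(G)-k = 2\mathsf D(H)-1$. Without that summand, the theorem would therefore show that any $2\mathsf D(H)-1$ elements of $H$ contain $q$ elements with sum zero. This is the conjecture of Schmid and Zhuang \cite{Sc-Zh10} for odd primes, which remains open (see \cite{Gi-Zo25} for recent progress).

\end{document}
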